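\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The bimodal Kuramoto model]{The Kuramoto model with a bimodal Lorentzian frequency distribution has no asymmetric attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of the order parameter of the mean-field Kuramoto model when the frequency density is the sum of two equal Lorentzians. In 2009 Martens, Barreto, Strogatz, Ott, So and Antonsen analyzed the symmetric solutions of the corresponding Ott--Antonsen system and conjectured that no further attractors exist. We prove this conjecture for all values of the parameters. Modulo symmetries, every solution tends to incoherence, a partially locked state, a unique standing wave, a unique and unstable traveling wave, or, for exceptional parameters, a homoclinic loop. The traveling wave attracts only a null set of initial points. The same list of limit sets governs the order parameter of the kinetic equation for every integrable initial density. The proof starts from the interpolation method of Huang and Liang for generalized Abel equations and combines it with an explicit Lyapunov function.
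\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of main results}

The subject of this paper is the mean-field Kuramoto equation
\begin{align}\label{kin}
\partial_t f+\partial_\theta\Big(\big(\nu+K\im(Ze^{-i\theta})\big)f\Big)=0,\qquad
Z(t)=\int_{\mathbb R}\int_0^{2\pi}e^{i\theta}f(t,\theta,\nu)\,d\theta\,d\nu .
\end{align}
Here $f$ is a probability density of phases $\theta$ and natural frequencies $\nu$, and $Z$ is the {\em order parameter}. The frequency marginal of $f$ is
\begin{align}\label{g}
g(\nu)=\frac{\Delta}{2\pi}\left(\frac1{(\nu-\omega_0)^2+\Delta^2}+\frac1{(\nu+\omega_0)^2+\Delta^2}\right),
\end{align}
and $K,\Delta,\omega_0>0$. We rescale time and frequencies so that $K=2$. Two parameters remain, which in the original units are $\delta=4\Delta/K$ and $\omega=4\omega_0/K$.

The question of what happens when $g$ has two peaks goes back to Kuramoto \cite{Ku}. Crawford \cite{Cr} studied it near the onset of synchronization. Ott and Antonsen \cite{OA1} found an invariant family of densities on which \eqref{kin}--\eqref{g} reduces to
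\begin{align}\label{ric}
\dot z_j=i\nu_jz_j+Z-\overline Zz_j^2,\qquad \nu_1=\frac{\omega+i\delta}2,\quad \nu_2=\frac{-\omega+i\delta}2,\qquad |z_j|\leq1,
\end{align}
with $Z=(z_1+z_2)/2$. We call this the {\em Ott--Antonsen system}.

Martens, Barreto, Strogatz, Ott, So and Antonsen \cite{M} studied its {\em symmetric} solutions, those with $|z_1|=|z_2|$. They found three kinds of attractors: incoherence, partial locking and standing waves. They computed the local bifurcations exactly and the global ones numerically. They note in \cite[Section IV]{M} that their analysis does not exclude attractors with $|z_1|\neq|z_2|$, and that they could check the transverse stability of the standing wave only numerically. In \cite[Section V]{M} they state the conjecture that there are no attractors besides the three they found.

Later rigorous work follows two lines. The first concerns the stability of stationary states and the bifurcations near them; see Chiba \cite{Ch} and Dietert \cite{D}. In particular, Dietert, Fernandez and G\'erard-Varet \cite{DFG} prove the local nonlinear stability of partially locked states, with \eqref{g} as an example. For small coupling, $Z\to0$ is also known for large data (see \cite{DF}). The second line shows that, under regularity assumptions, the Ott--Antonsen family attracts other solutions in a weak sense; see \cite{OA2,DF}, and also \cite{EM,KL}. As far as we know, none of these works determines the global dynamics of the Ott--Antonsen system itself.
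\vskip0.3cm

We settle the conjecture of \cite{M}. To remove the symmetries, put
\begin{align}\label{inv}
\sigma=\frac{|z_1|^2+|z_2|^2}2,\qquad P=C+iS=z_1\overline{z_2},\qquad d=\sqrt{\sigma^2-|P|^2}.
\end{align}
The Ott--Antonsen system becomes
\begin{align}\label{red}
\begin{split}
\dot\sigma&=(1-\delta)\sigma+(1-\sigma)C-2\sigma^2+|P|^2,\\
\dot P&=(-\delta+i\omega)P+(1-P)(P+\sigma)
\end{split}
\end{align}
on the set $\cK=\{|P|\leq\sigma,\ \sigma+d\leq1\}$. Note that $|z_1+z_2|^2/4=(\sigma+C)/2$. The symmetric solutions fill the invariant disc $\cM=\cK\cap\{d=0\}$, whose center $O$ is the point $\sigma=P=0$.

\begin{thm}\label{thm1}
Let $\delta,\omega>0$. Let $(\sigma(t),P(t))\in\cK$, $t\geq0$, solve \eqref{red}, either exactly or up to an error that tends to zero as $t\to+\infty$. Then its limit set is one of the following.
\begin{itemize}
\item[(a)] The point $O$ (incoherence).
\item[(b)] A non-zero equilibrium in $\cM$ (partial locking).
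\item[(c)] A periodic orbit in $\cM$ (standing wave).
\item[(d)] An equilibrium outside $\cM$ (traveling wave).
\item[(e)] A non-zero equilibrium in $\cM$ together with orbits in $\cM$ homoclinic to it.
\end{itemize}
\end{thm}

The next proposition describes the last three cases. For $\delta<1$ define $\omega_T>0$ by
\[
\omega_T^2=\sqrt\delta\,\big(2-\sqrt\delta\big)^3 .
\]

\begin{prop}\label{prop1}
The following statements hold for \eqref{red}.
\begin{itemize}
\item[(i)] There is at most one periodic orbit in $\cM$. It exists only if $\delta<1<\omega$. It is hyperbolic and asymptotically stable, also in the direction transverse to $\cM$.
\item[(ii)] An equilibrium in $\cK\setminus\cM$ exists if and only if $\delta<1$ and $\omega>\omega_T$. It is unique and has an eigenvalue with positive real part.
\item[(iii)] An orbit in $\cM$ homoclinic to a non-zero equilibrium exists only if $\omega>1$. For each $\omega$ it exists for at most one value of $\delta$.
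\end{itemize}
\end{prop}

\begin{cor}\label{cor1}
For all $\delta,\omega>0$, almost every solution of the Ott--Antonsen system satisfies $|z_1|-|z_2|\to0$. Except for at most one value of $\delta$ for each $\omega>1$, almost every solution tends to incoherence, to partial locking or to the standing wave.
\end{cor}

The classification extends to the kinetic equation, with no smallness, symmetry or smoothness assumption on the data.

\begin{thm}\label{thm2}
Let $f(0)$ be any probability density with marginal \eqref{g}, and let $Z(t)$ be the order parameter of the solution of \eqref{kin}. Let $z_1,z_2$ solve \eqref{ric} with this $Z(t)$ and $z_j(0)=0$. Then
\[
Z(t)-\frac{z_1(t)+z_2(t)}2\longrightarrow0\qquad(t\to+\infty),
\]
and the limit set of the curve $(\sigma,P)$ given by \eqref{inv} is one of the sets {\rm (a)--(e)}.
\end{thm}

\begin{rem}
Theorem \ref{thm2} concerns the order parameter modulo rotations. It gives neither a rate of convergence nor an asymptotic phase. The statement about almost every solution is made only for the Ott--Antonsen system. We do not locate the exceptional parameters of Proposition \ref{prop1}(iii); they are computed numerically in \cite{M}.
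\end{rem}

Our starting point is the method of Huang and Liang \cite{HL} for equations $\dot x=\sum a_i(t)x^i$. When the sign of the right-hand side is known on some lines $x=\lambda_i$, they interpolate at the nodes $\lambda_i$ and divide by $\prod(x-\lambda_i)$. The uncontrolled coefficient then becomes independent of $x$ and drops out when solutions are compared. In our problem $|z_1|^2$ and $|z_2|^2$ solve one and the same polynomial equation, with an unknown coefficient $C(t)$ and a known sign on one line. The method removes $C(t)$ and gives an exact formula for the evolution of the asymmetry. With a trapping argument, this formula suffices when there is no traveling wave. When there is one, we also need a Lyapunov function of the form $N/d$ with $N$ a quadratic polynomial.

Section 2 collects the interpolation formulas and some facts on limit sets. Section 3 treats the symmetric solutions and completes the proof of Proposition \ref{prop1}. Theorem \ref{thm1} and Corollary \ref{cor1} are proved in Section 4, and Theorem \ref{thm2} in Section 5.

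\section{Preliminaries}

Write $P=\rho e^{i\psi}$ with $\rho\geq0$, and let $q_\pm=\sigma\pm d$. These are the larger and the smaller of $|z_1|^2$, $|z_2|^2$. Define
\begin{gather*}
\Pi=(1-q_+)(1-q_-)=1-2\sigma+\rho^2,\qquad \xi=\log\frac{1-q_-}{1-q_+},\\
X=C+\rho^2,\qquad Y=\Pi-\delta,\qquad \kappa=1-\delta-2\sigma-C .
\end{gather*}
The function $\xi$ is defined for $q_+<1$. It is non-negative and vanishes exactly on $\cM$. Invariant sets are always understood to consist of complete orbits.

\begin{lem}\label{lem1}
Along the solutions of \eqref{red} in $\cK$ we have $\dot d=\kappa d$ and
\begin{gather}
\dot q_+\leq q_+(2-\delta-2q_+).\label{logi}
\end{gather}
In particular, $q_+\leq\max\{0,1-\delta/2\}$ on every compact invariant set. Moreover,
\begin{gather}
\dot\xi=\frac{2d}{\Pi}\,Y,\qquad \dot Y=-2\Pi X-2(\sigma-\rho^2)Y\qquad(q_+<1),\label{xiY}\\
\dot\psi=\omega-\Big(\frac\sigma\rho+\rho\Big)\sin\psi\qquad(\rho>0).\label{psi}
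\end{gather}
\end{lem}

\begin{proof}
By \eqref{ric}, both $q_+$ and $q_-$ solve
\[
\dot q=R(q,t)=-\delta q+(1-q)\big(q+C(t)\big).
\]
Subtracting the two equations gives $\dot d=\kappa d$, and $C\leq\rho\leq q_+$ gives \eqref{logi}. The bound on a compact invariant set follows from \eqref{logi} at a point where $q_+$ is maximal.

On the line $q=1$ we have $R(1,t)=-\delta$, whatever $C(t)$ is. Interpolating at this node,
\begin{align}\label{lag}
\frac{R(q,t)}{1-q}=C(t)+\delta+q-\frac{\delta}{1-q}.
\end{align}
The difference of \eqref{lag} at $q_+$ and $q_-$ is $\dot\xi=2d(1-\delta/\Pi)$. The sum gives
\[
\dot\Pi=-2\Pi(C+\delta+\sigma)+2\delta(1-\sigma),
\]
which is the second formula in \eqref{xiY}. Finally, \eqref{psi} is the imaginary part of $\dot P/P$.
\end{proof}

For $\delta<1$ let
\[
x_0=1-\sqrt\delta,\qquad h(x)=\frac{1-\delta+3x^2}{2x}\sqrt{1-x^2},\quad 0<x\leq x_0 .
\]

\begin{lem}\label{lem2}
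The function $h$ decreases strictly from $+\infty$ to $h(x_0)=(1+x_0)\sqrt{1-x_0^2}=\omega_T$. Proposition \ref{prop1}{\rm(ii)} holds, and the equilibrium outside $\cM$ is
\begin{align}\label{TW}
\sigma_*=\frac{1-\delta+x^2}2,\quad C_*=-x^2,\quad S_*=x\sqrt{1-x^2},\qquad\text{where } h(x)=\omega .
\end{align}
If $Y$ vanishes on a segment of an orbit outside $\cM$, then that orbit is this equilibrium.
\end{lem}

\begin{proof}
The inequality $h'<0$ is equivalent to $6x^2(1-x^2)<1-\delta+3x^2$. For $x\leq x_0$ the right-hand side is at least $2x(1+x)$, so it is enough to note that $3x(1-x)<1$.

Suppose that $d>0$ and $Y\equiv0$ on a time interval. By \eqref{xiY}, $\xi$ is constant and $X\equiv0$. Hence $\sigma$, $\rho$, $C$ and $S$ are constant, and the orbit is an equilibrium. Conversely, $Y=0$ at every equilibrium with $d>0$.

At such a point $x=\rho$ is positive, because $\dot C=\sigma>0$ where $P=0$. The equations $X=Y=\dot\psi=0$ give \eqref{TW}. The condition $\sigma_*>x$ means $(1-x)^2>\delta$, that is, $\delta<1$ and $x<x_0$. Conversely, for such $x$ formula \eqref{TW} defines an equilibrium in $\cK\setminus\cM$, by \eqref{xiY} and \eqref{psi}.

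The divergence of \eqref{red} is $3\kappa-2C$. At \eqref{TW} it equals $2x^2>0$, so some eigenvalue has positive real part.
\end{proof}

We recall some facts on limit sets. If $F$ is smooth, the limit set of a bounded solution of $\dot y=F(y)+o(1)$ is {\em internally chain transitive} for the flow of $F$ (see \cite{B,MST}). Such a set $\Lambda$ is compact, connected and invariant, and the flow restricted to it has no proper attractor. We call a closed set $T\subseteq\Lambda$ {\em trapping} if every orbit starting in $T$ lies in the relative interior of $T$ for all small $t>0$.

\begin{lem}\label{lem3}
Let $\Lambda$ be an internally chain transitive set.
\begin{itemize}
\item[(i)] A non-empty trapping subset of $\Lambda$ equals $\Lambda$. If $\Lambda$ meets an equilibrium or a periodic orbit that is asymptotically stable in forward or in backward time, then $\Lambda$ equals that orbit.
\item[(ii)] Let $V$ be continuous on $\Lambda$ and strictly decreasing along the orbits outside a closed invariant set $\Lambda_0\subseteq\Lambda$. If $V(\Lambda_0)$ is finite, then $\Lambda=\Lambda_0$.
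\item[(iii)] For a flow on the plane with isolated equilibria, every point of $\Lambda$ is an equilibrium, is periodic, or lies on a cyclic chain contained in $\Lambda$. A cyclic chain consists of equilibria $e_1,\dots,e_n$, $e_{n+1}=e_1$, and of non-constant orbits from $e_j$ to $e_{j+1}$.
\end{itemize}
\end{lem}

\begin{proof}
Statement (i) expresses the absence of proper attractors, for the flow and for the reversed flow. In (ii), the set $\{V\leq v\}$ is trapping for every $v\notin V(\Lambda_0)$. So $V$ is constant by (i), and $\Lambda=\Lambda_0$. Statement (iii) is the theorem of Bena\"{\i}m and Hirsch \cite{BH}.
\end{proof}

\section{Symmetric solutions and proof of Proposition \ref{prop1}}

We identify $\cM$ with the unit disc of the $P$-plane and write $q=\sigma=\rho$. The polynomial $\dot q$ now takes the values $0$ and $-\delta$ at the nodes $q=0$ and $q=1$. Interpolating at both nodes, we write the system on $0<q<1$ as
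\begin{align}\label{pl}
\dot q=q(1-q)\big(\cos\psi-\varphi(q)\big),\qquad \dot\psi=\omega-(1+q)\sin\psi,
\end{align}
where $\varphi(q)=\delta/(1-q)-1$ is increasing. The first statement below is contained in \cite{M}.

\begin{lem}\label{lem4}
\begin{itemize}
\item[(i)] System \eqref{pl} has at most two equilibria, and at most one of them is not a sink.
\item[(ii)] Let $\Gamma$ be a periodic or a homoclinic orbit of \eqref{pl}. Then $\dot\psi>0$ on $\Gamma$, and $\Gamma$ winds once around $O$. In particular $\omega>1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) An equilibrium is determined by its coordinate $q\in(0,1-\delta/2)$, which solves
\[
W(q):=(1+q)^2\big(1-\varphi(q)^2\big)=\omega^2 .
\]
The derivative $W'$ has the sign of the decreasing function $q^2-4q+3-2\delta$. So there are at most two roots, and at most one with $W'\geq0$.

At an equilibrium the Jacobian matrix has trace $-q(1-q)\varphi'-(1+q)\varphi$ and determinant
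\[
q(1-q)\big((1+q)\varphi\varphi'-1+\varphi^2\big)=-\frac{q(1-q)W'}{2(1+q)} .
\]
If $W'<0$, then $\varphi>0$ and the equilibrium is a sink.

(ii) Differentiating \eqref{pl} gives
\begin{align}\label{var}
\ddot q=\frac{\partial\dot q}{\partial q}\,\dot q-q(1-q)\sin\psi\;\dot\psi,\qquad
\ddot\psi=-\sin\psi\;\dot q-(1+q)\cos\psi\;\dot\psi .
\end{align}
Since $\sin\psi>0$ wherever $\dot\psi\leq0$, the set $\mathcal Q=\{\dot q\geq0,\ \dot\psi\leq0\}$ is forward invariant. On a non-constant orbit in $\mathcal Q$ both inequalities become strict. Also, if $\dot\psi$ reaches zero from positive values, then $\ddot\psi\leq0$, and the orbit enters $\mathcal Q$.

A periodic orbit cannot meet $\mathcal Q$. It cannot have $\dot\psi\leq0$ everywhere either, since then $\dot q<0$ everywhere. Hence $\dot\psi>0$ on it.

Now let $\Gamma$ be homoclinic to $(q_*,\psi_*)$, with $0<\psi_*<\pi$. Suppose that $\Gamma$ enters $\mathcal Q$. Then eventually $q<q_*$ and $\psi_*<\psi<\pi$. If $\psi_*\geq\pi/2$, this gives $\dot\psi>0$, which is false. So $\varphi(q_*)=\cos\psi_*>0$. For large $t$ we then have $0<\varphi(q)\leq\cos\psi$, and hence
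\[
W(q)\geq(1+q)^2\sin^2\psi\geq\omega^2=W(q_*).
\]
Thus $W'(q_*)<0$ and the equilibrium is a sink, which is impossible. So $\Gamma$ avoids $\mathcal Q$.

If $\dot\psi\leq0$ at some time, it follows that $\dot\psi\leq0$ and $\dot q<0$ at all earlier times. Then $q<q_*$ and $0<\psi\leq\psi_*$. This gives $\cos\psi-\varphi(q)>0$, contrary to $\dot q<0$. Hence $\dot\psi>0$ on $\Gamma$.

The closure of $\Gamma$ is a simple closed curve, so it winds exactly once. At $\psi=\pi/2$ we get $\omega\geq1+q>1$.
\end{proof}

The next lemma compares the rising and the falling arc of a periodic orbit at equal heights. A pairing of this kind is used for Abel equations by Yu, Huang and Liu \cite{YHL}.

\begin{lem}\label{lem5}
If \eqref{pl} has a periodic orbit, then $\delta<1$, and along this orbit
\[
\oint(1+q)\cos\psi\,dt\geq0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem4} the orbit is a graph $q=q(\psi)$. The function $q$ is not constant, so \eqref{logi} gives $q<1-\delta/2$, that is, $|\varphi(q)|<1$. Thus $\cos\psi-\varphi(q(\psi))$ is positive at $\psi=0$ and negative at $\psi=\pm\pi$. At each of its zeros its derivative is $-\sin\psi$. Therefore $q$ has exactly two critical points: a minimum $q_m$ at some $\psi_m\in(-\pi,0)$ and a maximum $q_M$ at some $\psi_M\in(0,\pi)$.

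For $q\in[q_m,q_M]$, let $\psi_r(q)\in[\psi_m,\psi_M]$ and $\psi_f(q)\in[\psi_M,\psi_m+2\pi]$ describe the rising and the falling arc. Put
\[
s(q)=\psi_r(q)+\psi_f(q)-\pi .
\]
Since $\cos\psi=\varphi(q)$ at the two critical points,
\begin{align}\label{ends}
\operatorname{sgn}s(q_m)=\operatorname{sgn}\varphi(q_m),\qquad \operatorname{sgn}s(q_M)=-\operatorname{sgn}\varphi(q_M).
\end{align}
At an interior zero of $s$ the two arcs have equal sines and opposite cosines. So $\dot\psi$ is the same on both, $\cos\psi_r>|\varphi|$, and
\[
s'(q)=\frac{\dot\psi}{q(1-q)}\left(\frac1{\cos\psi_r-\varphi}-\frac1{\cos\psi_r+\varphi}\right)
\]
has the sign of $\varphi(q)$.

Suppose that $s(\bar q)>0$ at an interior point $\bar q$. If $\varphi(\bar q)\geq0$, then $\varphi>0$ to the right of $\bar q$, so $s$ has no zero in $(\bar q,q_M)$. This contradicts \eqref{ends} at $q_M$. If $\varphi(\bar q)<0$, the same argument to the left contradicts \eqref{ends} at $q_m$. Hence $s\leq0$. In particular $\varphi(q_m)\leq0$, so $\delta<1$.

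We have $|\psi_r+\psi_f|\leq\pi$ and $0\leq\psi_f-\psi_r\leq2\pi$. Therefore $\sin\psi_f\geq\sin\psi_r$. Divide the second equation of \eqref{var} by $\dot\psi$ and integrate over a period. This gives
\[
\oint(1+q)\cos\psi\,dt=\int_{q_m}^{q_M}\left(\frac{\sin\psi_f}{\omega-(1+q)\sin\psi_f}-\frac{\sin\psi_r}{\omega-(1+q)\sin\psi_r}\right)dq\geq0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Statement (ii) is part of Lemma \ref{lem2}.

(i) The inequalities $\delta<1<\omega$ follow from Lemmas \ref{lem4} and \ref{lem5}. The divergence of \eqref{pl} is
\[
\frac{d}{dt}\log\big(q(1-q)\big)-\frac{\delta q}{1-q}-(1+q)\cos\psi .
\]
The first term integrates to zero. The second has a fixed sign, as in \cite{HL}, and the third is controlled by Lemma \ref{lem5}. So every periodic orbit is hyperbolic and attracting in $\cM$.

Two periodic orbits would bound an annulus on which $\dot\psi>0$, because $\dot\psi$ is affine in $q$. The return map of this annulus would have two consecutive attracting fixed points, which is impossible.

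The transverse exponent is determined by $\dot d=\kappa d$. On $\cM$ we have $\kappa=\dot q/q-q-\cos\psi$. Hence
\[
\oint\kappa\,dt=-\oint(1+q)\cos\psi\,dt-\oint q(1-\cos\psi)\,dt<0 .
\]

(iii) The condition $\omega>1$ comes from Lemma \ref{lem4}. Fix $\omega$, and suppose that there are homoclinic orbits for $\delta_1<\delta_2$. Their closures are graphs $q=\gamma_1(\psi)$ and $q=\gamma_2(\psi)$. Each lies in the region $\{\omega>(1+q)\sin\psi\}$, except for its equilibrium, which lies on the boundary.

The two equilibria are distinct, since $\varphi$ depends strictly on $\delta$. So $\gamma_2<\gamma_1$ at the angle of the first, and $\gamma_2>\gamma_1$ at the angle of the second. Between them $\gamma_2-\gamma_1$ must have a zero with non-negative derivative. But $dq/d\psi$ is strictly decreasing in $\delta$ in this region, a contradiction.
\end{proof}

\begin{lem}\label{lem6}
Every internally chain transitive set $\Lambda\subseteq\cM$ is of type {\rm (a), (b), (c)} or {\rm (e)}.
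\end{lem}

\begin{proof}
The field $(-\delta+i\omega)P+(1-P)(P+|P|)$ is locally Lipschitz on $\mathbb C$ and has finitely many zeros. After a change of time outside $\cM$ it defines a flow, so Lemma \ref{lem3}(iii) applies. If $\Lambda$ meets a sink or the periodic orbit, it equals that orbit. If $\Lambda$ consists of equilibria, it is a single point. It remains to examine the cyclic chains.

Firstly, let $\omega>1$. Near $O$ we have $\dot\psi>0$ and no periodic orbits. So $O$ is attracting or repelling in $\cM$, and $O\in\Lambda$ forces $\Lambda=\{O\}$. By Lemma \ref{lem4}(i), only one equilibrium can then belong to a cyclic chain in $\Lambda$. This is case (e).

Secondly, let $\omega\leq1$. We show that there is no cyclic chain. We have $\dot\psi\geq\omega$ for $\sin\psi\leq0$, and $\dot\psi<0$ for $\psi=\pi/2$. So a complete orbit in $\cM\setminus\{O\}$ lies in the sector $\Sigma_1=\{0<\psi<\pi/2\}$, lies in $\Sigma_2=\{\pi/2<\psi<\pi\}$, or passes from $\Sigma_2$ to $\Sigma_1$. If an orbit tends to $O$ within $\Sigma_j$, in either direction of time, then $\psi$ tends to the unique root of $\sin\psi=\omega$ in the closure of that sector. The function
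\[
V=\omega\psi+(1+q)\cos\psi-\int_0^q\varphi(r)\,dr
\]
satisfies $\dot V=\dot\psi^2+\dot q^2/(q(1-q))$. Hence no cyclic chain stays in one sector.

A cyclic chain must therefore arrive at $O$ through $\Sigma_1$ and leave $O$ through $\Sigma_2$. Now $\dot q/q=(1-q)(1+\cos\psi)-\delta$. If $\delta\geq1$, then $\dot q<0$ in $\Sigma_2$. If $\delta<1$, then $\dot q>0$ in $\Sigma_1$ near $O$. Both cases are impossible.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We have to exclude recurrence outside $\cM$. We begin with the parameters for which there is no traveling wave.

\begin{prop}\label{prop2}
Assume that $\delta\geq1$, or that $\delta<1$ and $\omega\leq\omega_T$. Then every internally chain transitive set $\Lambda\subseteq\cK$ lies in $\cM$.
\end{prop}

\begin{proof}
By Lemma \ref{lem1}, $\xi$ is continuous on $\Lambda$. It suffices to prove that $Y\leq0$ on $\Lambda\setminus\cM$. Indeed, $\xi$ is then strictly decreasing outside $\cM$, by \eqref{xiY} and Lemma \ref{lem2}, and Lemma \ref{lem3}(ii) applies. For $\delta\geq1$ the inequality holds because $\Pi\leq1$.

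Let $\delta<1$, and suppose that $Y>0$ at a point of $\Lambda\setminus\cM$. If $Y$ stayed positive, $\xi$ would increase to a positive limit. The limit set of this orbit would then contain an orbit outside $\cM$ with $Y\equiv0$, contrary to Lemma \ref{lem2}. So there is a first time at which $Y=0$.

At that time $X\geq0$ by \eqref{xiY}. Also $\rho>0$. Otherwise $X=0$ and $\dot X=\sigma>0$, so that $\dot Y=0$ and $\ddot Y<0$, whereas $Y>0$ just before. Let $r$ and $\xi_0>0$ be the values of $\rho$ and $\xi$ at that time. From $Y=0$ and $\sigma>\rho$ we get $0<r<x_0$.

With $m=\sqrt\Pi$ we have
\[
\rho^2=1-2m\cosh(\xi/2)+m^2,
\]
which decreases in both $m$ and $\xi$. So $\rho\geq r$ on $\{Y\leq0,\ \xi\leq\xi_0\}$. Hence
\[
T=\Lambda\cap\{Y\leq0,\ \xi\leq\xi_0,\ \cos\psi\geq-r\}
\]
is a non-empty closed set, and $X=\rho(\cos\psi+\rho)\geq0$ on it. We claim that $T$ is trapping.

Firstly, consider a point of $T$ with $\cos\psi=-r$. If $\sin\psi<0$, then $\dot\psi>0$. If $\sin\psi>0$, then $\dot\psi=\omega-\beta\sqrt{1-r^2}$ with $\beta=\sigma/\rho+\rho$. For $\rho\geq x_0$ we have
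\[
\beta\sqrt{1-r^2}>(1+x_0)\sqrt{1-x_0^2}=\omega_T .
\]
For $r\leq\rho<x_0$, the inequality $Y\leq0$ gives $2\sigma\geq1-\delta+\rho^2$, and so
\[
\beta\sqrt{1-r^2}\geq h(\rho)>\omega_T .
\]
Thus $\dot\psi<0$. For either sign of $\sin\psi$, the derivative of $\cos\psi$ is positive.

Secondly, consider a point of $T$ with $Y=0$. If $X>0$, then $\dot Y<0$. If $X=0$, then $\rho=r$, $\cos\psi=-r$ and $\dot Y=\dot\xi=\dot\rho=0$. By the first step $\dot X>0$, so $\ddot Y<0$.

Hence every orbit starting in $T$ has $\cos\psi>-r$ and $Y<0$ for small $t>0$. It then also has $\xi<\xi_0$, by \eqref{xiY}. This proves the claim. Lemma \ref{lem3}(i) now gives $\Lambda=T$, which contradicts the choice of a point with $Y>0$.
\end{proof}

Now let $\delta<1$ and $\omega>\omega_T$, and let $x\in(0,x_0)$ be as in \eqref{TW}. Put
\[
p=\sigma-C\geq0,\qquad c=\sigma_*-C_*,\qquad \Omega=\omega^2+c^2,\qquad k=1+3x,\qquad \eta=1/k .
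\]
From \eqref{TW} and $x<x_0$ we get
\begin{align}\label{rel}
1-\delta=2c-3x^2,\quad \Omega=\frac{c^2}{x^2},\quad S_*=\frac{c\,\omega}{\Omega},\quad \omega S_*=c(1-x^2),\quad c>x+x^2 .
\end{align}
Define
\[
N=\Omega\sigma-\omega S-cp-\frac\eta2(p-c)^2 .
\]
At the equilibrium \eqref{TW} we have $N=\Omega b$, where
\[
b=c-2x^2-\frac{x^2(1-x^2)}c .
\]
As a function of $c$, the number $b$ is increasing and vanishes at $c=x+x^2$. So $b>0$.

\begin{prop}\label{prop3}
At every point of $\cK\cap\{\sigma\leq1-\delta/2\}$ other than \eqref{TW}, we have $\dot N-\kappa N>0$.
\end{prop}

\begin{proof}
Write $\cD F=\dot F-\kappa F$. System \eqref{red} gives
\[
\cD\sigma=C+\rho^2,\qquad \cD S=\omega C+pS,\qquad \cD p=\omega S-p(1+C).
\]
Let $u=C-C_*$, $v=S-S_*$ and $w=p-c$. Using \eqref{rel}, we obtain
\begin{gather*}
\cD(\Omega\sigma-\omega S-cp)=\Omega(u^2+v^2)+w(cu-\omega v),\\
\dot p=\omega v-(1-x^2)w-(c+w)(2w+4u),\qquad \kappa=-2w-3u .
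\end{gather*}
Since $\cD(w^2)=2w\dot p-\kappa w^2$, it follows that
\begin{align}\label{DN}
\begin{split}
\cD N={}&\Omega(u^2+v^2)-(1+\eta)\omega\,vw+\Big((1+4\eta)c+\tfrac52\eta w\Big)uw\\
&+\eta\,(1-x^2+2c+w)\,w^2 .
\end{split}
\end{align}
For $w=0$ this is positive unless $u=v=0$. For $w\neq0$ we minimize over $u$ and $v$. We shall use $c^2/\Omega=x^2$, $\omega^2/\Omega=1-x^2$ and
\begin{align}\label{id}
(k-1)^2(1-x^2)+(k+4)^2x^2=34x^2+30x^3 .
\end{align}

{\em Case 1: $w<0$.} Then $\tau=w/c\in[-1,0)$. Minimizing \eqref{DN} gives $\cD N\geq w^2F(\tau)/(4k^2)$, where
\[
F(\tau)=4kc(2+\tau)-(k-1)^2(1-x^2)-x^2\big(k+4+\tfrac52\tau\big)^2 .
\]
This function is concave in $\tau$ and increasing in $c$. At $c=x+x^2$,
\[
F(0)=2x(1-x)(4+3x)>0,\qquad F(-1)=4x+\tfrac34x^2-3x^3>0 .
\]
Hence $\cD N>0$.

{\em Case 2: $w>0$.} Here we use the two constraints on the point. Firstly,
\[
p\leq2\sigma\leq2-\delta=1+2c-3x^2\leq\Omega .
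\]
The last inequality holds because $\Omega-(1+2c-3x^2)=(c/x-x)^2-1+2x^2$ and $c/x-x>1$. Thus
\begin{align}\label{wb}
w\leq1+c-3x^2,\qquad \frac w\Omega\leq1-\frac c\Omega .
\end{align}
Secondly, $S^2\leq\sigma^2-C^2=p(p+2C)$. With $s=\omega/\Omega$ this gives
\[
0\leq p+2C-2sS+s^2p=b+(1+s^2)w+2u-2sv .
\]
Subtracting $\frac34\eta w^2$ times this quantity from \eqref{DN}, we get
\begin{align*}
\cD N\geq{}&\Omega(u^2+v^2)-\Big((1+\eta)\omega-\tfrac32\eta sw\Big)vw+\Big((1+4\eta)c+\eta w\Big)uw\\
&+\eta\Big(1-x^2+2c-\tfrac34b+\tfrac14(1-3s^2)w\Big)w^2 .
\end{align*}
Minimizing over $u,v$ and using \eqref{id} gives $\cD N\geq\eta w^2G$, where
\begin{align*}
G={}&2c-\frac34b-\frac{34x^2+30x^3}{4k}\\
&+w\left(\frac14-\frac{(1+4\eta)c}{2\Omega}-\frac{\eta w}{4\Omega}\right)+\eta s^2w\left(\frac34-\frac{9w}{16\Omega}\right).
\end{align*}
The last term is positive by \eqref{wb}. Also $c/\Omega=x^2/c\leq x/(1+x)$. So by \eqref{wb} the first bracket is at least
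\[
\frac{1-\eta}4-\frac{2+7\eta}4\cdot\frac x{1+x}=-\lambda,\qquad \lambda=\frac{3x(2+x)}{4k(1+x)}<\frac12 .
\]
Consequently
\[
G\geq2c-\frac34b-\frac{34x^2+30x^3}{4k}-\lambda(1+c-3x^2).
\]
For $c\geq x+x^2$ we have $\partial b/\partial c=1+x^2(1-x^2)/c^2\leq2$. So the right-hand side is increasing in $c$. At $c=x+x^2$ it equals
\[
\frac{2x(1-x)(4+3x)}{4k}-\lambda(1-x)(1+2x)=\frac{x(1-x)(2-x)}{4k(1+x)}>0 .
\]
Hence $\cD N>0$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The limit set $\Lambda\subseteq\cK$ is internally chain transitive. By Lemma \ref{lem6}, it is enough to show that $\Lambda\subseteq\cM$ or that $\Lambda$ is the point \eqref{TW}. In view of Proposition \ref{prop2}, we may assume that $\delta<1$ and $\omega>\omega_T$.

By Lemma \ref{lem1}, $\sigma\leq1-\delta/2$ on $\Lambda$, so Proposition \ref{prop3} applies. Since $N>0$ at \eqref{TW}, we have $\dot N>0$ at every point of $\Lambda$ where $N=0$. Thus $\Lambda\cap\{N\geq0\}$ is trapping, and it is either empty or all of $\Lambda$. In both cases $N$ has no zero on $\Lambda$, because the backward orbit of a zero enters $\{N<0\}$.

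The function $d/N$ is therefore continuous on $\Lambda$, and
\[
\frac{d}{dt}\Big(\frac dN\Big)=-\frac{d}{N^2}\,\big(\dot N-\kappa N\big).
\]
It vanishes on $\cM$ and decreases strictly outside the union of $\cM$ and the point \eqref{TW}. By Lemma \ref{lem3}(ii), $\Lambda$ lies in this union. Since $\Lambda$ is connected, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The equilibrium \eqref{TW} has an eigenvalue with positive real part. So the points attracted to it lie in countably many backward images of a local center-stable manifold of dimension at most two, and they form a null set. The map $(z_1,z_2)\mapsto(\sigma,P)$ is a submersion almost everywhere, so the preimage of this set is also null. Now apply Theorem \ref{thm1} and Proposition \ref{prop1}(iii).
\end{proof}

As an example, take $\delta=3/17$ and $\omega=2$. Then $x^2=1/17$, and the traveling wave is
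\[
\sigma_*=\frac{15}{34},\qquad P_*=\frac{-1+4i}{17}.
\]
Since $W<4$, there is no non-zero equilibrium in $\cM$. The eigenvalues of the Ott--Antonsen system at the origin have real part $(1-\delta)/2>0$, so the origin repels. By Corollary \ref{cor1}, the standing wave exists and attracts almost every solution. In particular, the bound in Proposition \ref{prop1}(i) is attained.

\section{Application to the kinetic equation}

Equation \eqref{kin} has a unique global solution, which is transported by its characteristics (see \cite{L,DF}). With $\zeta=e^{i\theta}$, the characteristics solve a Riccati equation. The description of the solutions by M\"obius maps is due to Marvel, Mirollo and Strogatz \cite{MMS}, and the continuation to complex frequencies to Ott and Antonsen \cite{OA1,OA2}. We give a short argument of this type that needs no regularity of the data.

\begin{proof}[Proof of Theorem \ref{thm2}]
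For $\im\nu\geq0$ and $|\zeta|\leq1$, let $M(t,\nu,\zeta)$ solve
\[
\dot M=i\nu M+Z(t)-\overline{Z(t)}M^2,\qquad M(0,\nu,\zeta)=\zeta .
\]
Since
\[
\frac d{dt}|M|^2=-2\im\nu\,|M|^2+2(1-|M|^2)\re(\overline ZM),
\]
$M$ stays in the closed unit disc, and in the open disc if $|\zeta|<1$. It is continuous in $(\nu,\zeta)$ and holomorphic in the interior of the domain. Moreover, $z_j(t)=M(t,\nu_j,0)$.

The density $g$ is the mean of the Poisson kernels of the upper half-plane at $\nu_1$ and $\nu_2$. Hence $\int M(t,\nu,0)g(\nu)\,d\nu=(z_1+z_2)/2$. Therefore
\begin{align*}
Z(t)-\frac{z_1+z_2}2&=I_t\big(f(0)\big),\\
I_t(\phi)&:=\iint\big(M(t,\nu,e^{i\theta})-M(t,\nu,0)\big)\phi(\theta,\nu)\,d\theta\,d\nu .
\end{align*}
The functionals $I_t$ have norm at most $2$ on $L^1$. So it suffices to prove $I_t(\phi)\to0$ for the functions $\phi=e^{-in\theta}\nu^le^{-\nu^2}$, with $n\in\mathbb Z$ and $l\geq0$, which span a dense subspace.

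Write $M=\sum_{n\geq0}\beta_n(t,\nu)\zeta^n$, so that $|\beta_n|\leq1$. For $|\zeta|<1$,
\[
\frac d{dt}\log\frac{|\partial_\zeta M|}{1-|M|^2}=-\im\nu\,\frac{1+|M|^2}{1-|M|^2}\leq-\im\nu .
\]
Thus $|M(t,\nu,\zeta)-M(t,\nu,0)|\leq e^{-t\im\nu}$ for $|\zeta|\leq1/2$. Cauchy's estimate gives $|\beta_n|\leq2^ne^{-t\im\nu}$ for $n\geq1$.

For $n\leq0$ we have $I_t(\phi)=0$. For $n\geq1$ we move the path of integration to $\im\nu=1$ and obtain
\[
I_t(\phi)=2\pi\int_{\im\nu=1}\beta_n(t,\nu)\,\nu^le^{-\nu^2}\,d\nu=O(e^{-t}).
\]

This proves that $Z-(z_1+z_2)/2\to0$. Hence $(z_1,z_2)$ solves the Ott--Antonsen system up to an error that tends to zero. The same is then true of $(\sigma,P)$ and \eqref{red}, and Theorem \ref{thm1} applies.
\end{proof}

\end{document}
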